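# Multidimensional potential Burgers turbulence: all Sobolev norms and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalised potential Burgers equation on $\mathbb T^d$ with small viscosity $\nu$, a strongly convex flux and a force which is white in time and smooth in space. Boritchev proved that the $W^{m,p}$ norms of the solution, averaged in time and in ensemble, are of order $\nu^{-\max(0,m-1/p)}$. His result excludes two endpoint families of norms, and it requires a diagonal noise and a restriction on the growth of the flux.

We prove this estimate for all $m$ and $p$, at every sufficiently large fixed time, and for any flux of polynomial growth. The lower bounds with $p<\infty$ use a condition on the noise which holds, in particular, for every noise if $d\le2$, for every noise of infinite rank, and for every noise with finitely many Fourier modes.

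We then replace orders of magnitude by limits. For any noise, the normalised Sobolev norms with $p<\infty$ and $mp>1$, the structure functions of order $p>1$ and the energy spectrum converge to explicit integrals over the shocks of the inviscid solution.

## 1. Introduction

### 1.1. Burgers turbulence

We consider the equation

$$
u_t+(\nabla f(u)\cdot\nabla)u-\nu\Delta u=\nabla\partial_tw,\qquad u=\nabla\psi,\quad x\in\mathbb T^d=(\mathbb R/\mathbb Z)^d, \tag{1.1}
$$

where $0<\nu\le1$, $f$ is strongly convex and $w$ is a Wiener process, smooth in $x$. The classical case is $f(u)=|u|^2/2$.

For small $\nu$ one expects $u$ to vary by an amount of order one across layers of width $\nu$ surrounding hypersurfaces. This suggests that

$$
|u|_{m,p}\sim\nu^{-\gamma},\qquad \gamma=\max(0,m-1/p). \tag{1.2}
$$

It also suggests a finer statement. Each layer should be a planar travelling wave, so the constant in (1.2) should be an integral over the shock set. We prove statements of both kinds.

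### 1.2. State of the art and setting

For $d=1$, estimates of the form (1.2) are due to Biryuk [Bir] and Boritchev [B1]; see the book [BK]. The multidimensional case is treated in [B2], which is our starting point. The main theorem there has four restrictions.

- There are no upper bounds for $p=\infty$, $m\ge1$, or for $p=1$, $m\ge2$.
- For $\gamma>0$ the lower bounds are averaged in time.
- The Fourier modes of the noise are independent.
- The flux satisfies $|\nabla f(u)|\le C(1+|u|)^h$ with $h<2$.

We remove the first, second and fourth restrictions. The third is removed for $d\le2$, and in higher dimensions outside a narrow class of noises of small finite rank (Proposition 3.2).

Exact asymptotics in terms of shocks were derived by matched expansions for $d=1$ by E and Vanden Eijnden [EV]. For $d=1$ and quadratic flux, the energy balance determines the stationary mean of $|u|_{1,2}^2$, and Gao and Kuksin [GK] found the asymptotics of the third moment of increments. They ask, at the end of their Section 5, whether the other integer moments have asymptotics with constants depending on the force. Theorem 3.5 shows that they do, in the regime $\nu\ll\ell\ll1$.

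Viscous profiles near shocks have been justified for piecewise regular one-dimensional solutions by Goodman and Xin [GX] and by Bressan, Caravenna and Shen [BCS]. We make no regularity assumption on the inviscid solution or on its shock set.

Several of our tools come from earlier work.

- The semiconcavity bound modifies the Kruzhkov maximum principle used in [B2].
- Backward diffusions, and the Hessian bound along them, belong to Evans' adjoint method [Ev]. That these diffusions remain random at shocks was shown in 1d by Eyink and Drivas [ED].
- The identification of a travelling wave with a chord of the graph of $f$ is used in 1d in [BCS], following Bressan and Donadello.
- Intervals of small noise are used as in [IK, B2]. The inviscid limit of stationary solutions for the quadratic flux is due to [GIKP].

### 1.3. Plan of the paper

Sections 2 and 3 contain the setting and the results. Section 4 proves the upper estimates. Section 5 establishes a representation of $\nu\Delta\psi$ in the inviscid limit. It yields the lower estimates in Section 6 and the exact asymptotics in Sections 7 and 8. Section 9 treats the stationary measure, and the Appendix treats the condition on the noise.

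## 2. Notation and setup

### 2.1. Functions and norms

Let $d\ge1$. Tensors carry the Euclidean norm, and $|u|_{m,p}$ is the $L_p(\mathbb T^d)$ norm of $|D^mu|$. We write $|u|_p=|u|_{0,p}$ and $|w|_{C^k}=\sum_{i\le k}|w|_{i,\infty}$. Subscripts $t$ and $e$ denote derivatives in time and in the direction $e$. Functions on $\mathbb T^d$ are identified with periodic functions on $\mathbb R^d$.

We use the Gagliardo–Nirenberg inequality [Nir] in the form

$$
|u|_{1,mp}\le C|u|_\infty^{1-1/m}|u|_{m,p}^{1/m},\qquad m\ge1,\quad 1\le p\le\infty. \tag{2.1}
$$

The flux $f$ is smooth, $D^2f\ge\sigma I$ with $\sigma>0$, and each derivative of $f$ grows at most polynomially. We normalise $f(0)=0$. The Legendre transform of $f$ is $f^*$, and

$$
Q(z)=\tfrac12\,z\cdot D^2f(0)^{-1}z .
$$

### 2.2. Random setting

The Wiener process $w$ takes values in the zero mean functions of $C^\infty(\mathbb T^d)$ and is not identically zero. Its covariance is arbitrary. Let $\mathcal S$ be the support of the law of $w(1)$, which is a closed linear subspace.

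We use two standard properties of Gaussian measures.

- All moments of $\max_{[0,T]}|w|_{C^k}$ are finite.
- If $F\in\mathcal S$ and $h$ is continuous with $h(0)=0$, then $\max_{[0,T]}|w-hF|_{C^k}<\varepsilon$ with positive probability, for all $k,T$ and $\varepsilon>0$.

Some lower bounds use the following condition.

**(N)** *There are $F\in\mathcal S$ and $x\in\mathbb R^d$ such that the set of global minimum points of $F+Q(x-\cdot)$ in $\mathbb R^d$ is disconnected.*

### 2.3. Preliminaries

We solve (1.1) path by path, with smooth initial data. The function $v=\psi-w$ satisfies

$$
v_t+f(\nabla\psi)=\nu\Delta\psi . \tag{2.2}
$$

This makes sense for any path $w$ which is continuous in time with values in $C^\infty$. Local existence is standard, and the estimates of Section 4 make the solution global. Subtracting a fixed function from $w$ does not change $\psi$. By the maximum principle, the supremum norm and the oscillation of the difference of two solutions do not increase [B2, Section 8].

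Put $b=(\nabla f)(u)$ and $\mathcal L=\partial_t+b\cdot\nabla-\nu\Delta$. Since $b\cdot u-f(u)=f^*(b)$, equation (2.2) gives

$$
\begin{aligned}
\mathcal Lv&=f^*(b)-b\cdot\nabla w+\nu\Delta w,\\
\mathcal Lv_e&=-b\cdot\nabla w_e+\nu\Delta w_e,\\
\mathcal Lv_{ee}&=-D^2f(u)[u_e,u_e]-b\cdot\nabla w_{ee}+\nu\Delta w_{ee}.
\end{aligned} \tag{2.3}
$$

Constants $c,C$ are positive and never depend on $\nu$.

## 3. Main results

**Theorem 3.1.** *Let $m\ge0$, $p\in[1,\infty]$, $\alpha>0$ and $\nu\in(0,1]$.*

*(i) For every $t_0>0$ there is $C$ such that*

$$
\Big(\mathbf E\sup_{\psi(0)}\max_{s\in[t,t+1]}|u(s)|_{m,p}^\alpha\Big)^{1/\alpha}\le C\nu^{-\gamma},\qquad t\ge t_0 .
$$

*(ii) Assume that $p=\infty$, or that $\gamma=0$, or that (N) holds. There are $c>0$ and a time $T_0$, the latter depending only on $f$ and the law of $w$, such that*

$$
\Big(\mathbf E\inf_{\psi(0)}|u(t)|_{m,p}^\alpha\Big)^{1/\alpha}\ge c\,\nu^{-\gamma},\qquad t\ge T_0 .
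$$

**Proposition 3.2.** *Condition (N) holds in each of the following cases:*

*(a) $d\le2$;*

*(b) $\dim\mathcal S>d(d+1)/2$;*

*(c) some $F\in\mathcal S$ has a strict local extremum;*

*(d) $\mathcal S$ contains a nonzero trigonometric polynomial.*

Case (d) includes every noise considered in [B2], and every noise with finitely many Fourier modes and arbitrary correlations.

To state the exact asymptotics, let $u^-\ne u^+$ be two vectors, and put

$$
j=|u^--u^+|,\qquad n=(u^--u^+)/j .
$$

The *profile* joining them is $U(z)=u^--j\theta(z)n$, where

$$
j\theta'=(1-\theta)f(u^-)+\theta f(u^+)-f(u^--j\theta n),\qquad\theta(0)=\tfrac12 . \tag{3.1}
$$

By strong convexity, $\theta$ increases from $0$ to $1$ and approaches these limits exponentially fast.

Fix a path $w$, and let $\psi^\nu$ be solutions whose initial data converge uniformly as $\nu\to0$. We show in Section 5 that $\psi^\nu$ converges to a limit $\psi^0$. For $t>0$ the field $u^0(t)=\nabla\psi^0(t)$ has bounded variation. Let $J_t$ be its jump set. At each point of $J_t$, the two traces of $u^0(t)$ define $j$, $n$ and $U$. The integrals below do not depend on the order of the traces.

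**Theorem 3.3.** *For all $t>0$ outside a countable set, and all $m\ge1$ and $p\in[1,\infty)$ with $mp>1$,*

$$
\lim_{\nu\to0}\nu^{mp-1}|u^\nu(t)|_{m,p}^p=\int_{J_t}\int_{\mathbb R}|U^{(m)}(z)|^p\,dz\,d\mathcal H^{d-1}. \tag{3.2}
$$

For the quadratic flux $\theta'=j\theta(1-\theta)/2$. Thus, for example,

$$
\nu|u^\nu(t)|_{1,2}^2\to\frac1{12}\int_{J_t}j^3\,d\mathcal H^{d-1}.
$$

**Theorem 3.4.** *For the same times $t$, the following limits hold as $\nu\to0$.*

*(i) Dissipation scale. For $p>1$ and $y\in\mathbb R^d$,*

$$
\frac1\nu\int|u^\nu(t,x+\nu y)-u^\nu(t,x)|^pdx\to\int_{J_t}\int_{\mathbb R}|U(z+y\cdot n)-U(z)|^p\,dz\,d\mathcal H^{d-1}.
$$

*(ii) Inertial range. For $p>1$ and $|e|=1$, if $\ell\to0$ and $\ell/\nu\to\infty$, then*

$$
\frac1\ell\int|u^\nu(t,x+\ell e)-u^\nu(t,x)|^pdx\to\int_{J_t}j^p\,|e\cdot n|\,d\mathcal H^{d-1}.
$$

*(iii) Energy spectrum. If $k\to\infty$ and $\nu k\to0$, then*

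$$
k\sum_{l\in\mathbb Z^d,\ |l|>k}|\hat u^\nu(t,l)|^2\to\frac1{2\pi^2}\int_{J_t}j^2\,d\mathcal H^{d-1}.
$$

**Theorem 3.5.** *Equation (1.1) has a unique stationary measure for each $\nu$. The stationary solutions can be driven by one noise so that, at every fixed time, all the limits in Theorems 3.3 and 3.4 hold almost surely and in every $L_\alpha(\Omega)$, $\alpha<\infty$.*

*Under (N), the limits in (3.2) and in Theorem 3.4(iii) have positive expectations. So do those in Theorem 3.4(i) and (ii), after averaging over directions (with $y\ne0$).*

In particular, under (N) the stationary spectrum

$$
E(k)=k^{-1}\sum_{k/M\le|l|\le Mk}\mathbf E|\hat u(l)|^2
$$

satisfies $k^2E(k)\to c\,(M-M^{-1})$ in the inertial range, for every $M>1$, with $c>0$.

**Remark 3.6.** We do not know whether (N) holds for every nonzero noise when $d\ge3$. For a noise violating it, all results above remain valid except possibly the lower bounds with $p<\infty$, $\gamma>0$ and the positivity statement in Theorem 3.5. We also do not identify a limit for $p=\infty$.

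## 4. Upper estimates for Sobolev norms

The first lemma uses no growth condition. We apply the maximum principle to a combination of $v_{ee}$ and $v$, so that the term $f^*(b)$ in (2.3) absorbs the terms containing the noise.

**Lemma 4.1.** *Suppose that $|w|_{C^4}\le K$ on $[s_0,t]$, and put*

$$
\Phi=K+K^2+\max_{|\zeta|\le(d+1)K}|f(\zeta)| .
$$

*Then*

$$
D^2\psi(t)\le\Lambda I,\qquad\Lambda=C\big((t-s_0)^{-1}+\Phi^{1/2}\big),
$$

*where $C=C(d,\sigma)$. Consequently, at time $t$,*

$$
|Du|\le2d\Lambda-\Delta\psi,\qquad\operatorname{osc}\psi+|u|_\infty+|u|_{1,1}\le C\Lambda . \tag{4.1}
$$

*Proof.* Let $S(s)=\max_{x,|e|=1}v_{ee}(s,x)\ge0$. Taylor's formula at a minimum point of $v$ gives $\operatorname{osc}v(s)\le dS(s)/8$. Set

$$
z=v_{ee}(s,x)+\frac{v(s,y)-v(s,x)}d,
$$

and maximise $(s-s_0)z$ over $s\in[s_0,t]$, $x,y\in\mathbb T^d$ and $|e|=1$. We may assume that the maximum is positive. At a maximum point we have $z\ge S(s)$. Hence $v_{ee}(s,x)\ge7z/8$, and $\psi_{ee}(s,x)\ge 7z/8-K$.

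The point $y$ maximises $v(s,\cdot)$. There $u=\nabla w$ and $\Delta v\le0$, so $v_t(s,y)\le C\Phi$.

The point $x$ maximises $v_{ee}-v/d$. There, by (2.3) and Fenchel's inequality,

$$
\begin{aligned}
(v_{ee}-v/d)_t&\le\mathcal L(v_{ee}-v/d)\\
&\le-\sigma\psi_{ee}^2+\frac1d\big(b\cdot(\nabla w-d\nabla w_{ee})-f^*(b)\big)+CK\\
&\le-\sigma\psi_{ee}^2+C\Phi .
\end{aligned}
$$

Since $\partial_sz\ge-z/(s-s_0)$, we obtain $z^2\le Cz/(s-s_0)+C\Phi$. Therefore

$$
(t-s_0)S(t)\le(s-s_0)z\le C\big(1+(t-s_0)\Phi^{1/2}\big),
$$

which proves the Hessian bound.

The norm of the nonnegative matrix $\Lambda I-D^2\psi$ is at most its trace. This gives the first inequality in (4.1) and the bound for $|u|_{1,1}$. The other bounds follow by integrating $\psi_{ee}\le\Lambda$ along coordinate circles. ∎

**Lemma 4.2.** *Let $m\ge1$ and $t_0\in(0,1]$, and put*

$$
K=1+\max_{s\in[t-t_0,t]}|w(s)-w(t)|_{C^{m+4}} .
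$$

*There are $C,N$, depending only on $f,m,t_0$, such that*

$$
\nu^m|u(t)|_{m,\infty}+\nu^{m-1}|u(t)|_{m,1}\le CK^N .
$$

*Proof.* Normalise $w(t)=0$. We write $K_*$ for any bound of the form $CK^N$.

We prove $|u|_{m,r}\le K_*\nu^{-m+1/r}$ by induction on $m$, first for $r=\infty$ and then for $r=1$. Lemma 4.1 supplies the initial cases $(m,r)=(0,\infty)$ and $(1,1)$.

The induction hypothesis, used with $t_0/2$, applies throughout $[t-t_0/2,t]$. On this interval the chain rule gives

$$
|D^m[f(u)]|_r\le K_*|u|_{m,r}+K_*\nu^{-m+1/r}.
$$

Indeed, in each product of lower derivatives we put one factor in $L_r$ and the others in $L_\infty$.

The field $V=\nabla v$ solves $V_t-\nu\Delta V=\nabla(\nu\Delta w-f(u))$. Let $s_1=t-\delta\nu$ with $\delta\le t_0/2$. Duhamel's formula gives

$$
|V(s)|_{m,r}\le\frac{C|V(s_1)|_{m-1,r}}{\sqrt{\nu(s-s_1)}}+C\int_{s_1}^s\frac{|D^m[f(u)](\rho)|_r+\nu K}{\sqrt{\nu(s-\rho)}}\,d\rho .
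$$

Hence the finite quantity

$$
Y=\sup_{s\in[s_1,t]}\big((s-s_1)/\nu\big)^{1/2}\,\nu^{m-1/r}|V(s)|_{m,r}
$$

satisfies $Y\le K_*+K_*\sqrt\delta\,Y$. Choose $\delta=\min(t_0/2,(2K_*)^{-2})$. Then $Y\le2K_*$, and evaluation at $s=t$ completes the induction. ∎

Interpolating between $L_1$ and $L_\infty$, and using (4.1) for $m=0$, we obtain the pathwise bound

$$
|u(t)|_{m,p}\le CK^N\nu^{-\gamma}. \tag{4.2}
$$

It does not depend on the initial condition. Taking moments of the increments of $w$ on $[t-t_0,t+1]$ proves Theorem 3.1(i). By (2.2), we also have

$$
|v_t(t)|_\infty\le CK^N . \tag{4.3}
$$

## 5. Backward diffusions and the inviscid limit

In this section $\nu\to0$ along a sequence. We allow the paths to vary, with $w^\nu\to w^0$ in $C([0,T];C^k)$ for every $k$. We assume that $\psi^\nu\to\psi^0$ locally uniformly on $(0,T]\times\mathbb T^d$. By (4.1) and (4.3), this can always be achieved by adding constants and passing to a subsequence. Put $v^0=\psi^0-w^0$.

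The functions $\psi^\nu$ are uniformly semiconcave in $x$ away from $t=0$. Let $D^+$ denote the superdifferential in $x$. Passing to the limit in the semiconcavity inequality gives:

$$
\text{if }(t_\nu,x_\nu)\to(t,x),\text{ then every limit point of }u^\nu(t_\nu,x_\nu)\text{ lies in }D^+\psi^0(t,x). \tag{5.1}
$$

For $0<s<t$ and a Lipschitz curve $\xi:[s,t]\to\mathbb R^d$, define

$$
\mathcal A(\xi)=\int_s^t\big(f^*(\dot\xi)-\dot\xi\cdot\nabla w^0(r,\xi)\big)\,dr .
$$

The *backward diffusion* from $(t,x)$ is the solution of

$$
X_r=x-\int_r^tb(\rho,X_\rho)\,d\rho+\sqrt{2\nu}\,B_{t-r},
$$

where $B$ is an auxiliary Brownian motion. We write $\mathsf E$ for expectation over $B$, with $w^\nu$ fixed. Itô's formula gives

$$
g(t,x)=\mathsf E\,g(s,X_s)+\mathsf E\int_s^t\mathcal Lg(r,X_r)\,dr . \tag{5.2}
$$

**Lemma 5.1.** *Every Lipschitz curve satisfies*

$$
v^0(t,\xi(t))-v^0(s,\xi(s))\le\mathcal A(\xi). \tag{5.3}
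$$

*Call $\xi$ calibrated if equality holds. If $x_\nu\to x$, the laws on $C([s,t];\mathbb R^d)$ of the diffusions from $(t,x_\nu)$ are tight. Every limit $\Pi$ is concentrated on calibrated curves ending at $x$.*

*Proof.* By (2.2) and semiconcavity,

$$
\frac d{dr}v^\nu(r,\xi(r))\le C\nu+f^*(\dot\xi)-\dot\xi\cdot\nabla w^\nu .
$$

This gives (5.3).

The curves $Y_r=X_r-\sqrt{2\nu}B_{t-r}$ are uniformly Lipschitz, and $\mathsf E\max|X-Y|\to0$. This proves tightness. Formula (5.2) with $g=v^\nu$, together with (2.3), gives

$$
\mathsf E\big[\mathcal A(Y)-v^0(t,Y_t)+v^0(s,Y_s)\big]\to0 .
$$

The bracket is nonnegative, and it is lower semicontinuous on the compact set of curves in question. It therefore vanishes $\Pi$-almost surely. ∎

Thus $v^0(t,x)$ is the minimum of $v^0(s,\xi(s))+\mathcal A(\xi)$ over curves ending at $x$.

This proves the convergence asserted before Theorem 3.3. For a fixed smooth initial condition, comparison gives $|v^\nu(s)-v^\nu(0)|_\infty\le Cs$. The minimum formula then shows that two limit points differ at time $t$ by at most $2Cs$ for every small $s$, so they coincide. Uniformly convergent initial data are handled by approximation and contraction.

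We recall the standard consequences of (5.3); see [CS]. A calibrated curve minimises $\mathcal A$ with fixed endpoints. By the integral Euler–Lagrange equation, its momentum $\zeta(r)=\nabla f^*(\dot\xi(r))$ is continuous. Varying an endpoint in (5.3) shows that $\zeta(r)$ is a supergradient of $\psi^0(r)$ at $\xi(r)$ for $r>s$, and a subgradient for $r<t$. By semiconcavity,

$$
D^+\psi^0(r,\xi(r))=\{\zeta(r)\},\qquad s<r<t. \tag{5.4}
$$

Let $P(t,x)$ be the set of terminal momenta $\zeta(t)$ of calibrated curves ending at $(t,x)$. It does not depend on $s$, because calibrated curves can be restricted and concatenated.

The following representation is the main step of the paper.

**Proposition 5.2.** *In Lemma 5.1, suppose that the laws converge to $\Pi$. Let $\lambda$ be the law of $\zeta(t)$ under $\Pi$, a probability measure on $P(t,x)$. Then*

$$
u^\nu(t,x_\nu)\to\int\zeta\,d\lambda,\qquad
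-\nu\Delta\psi^\nu(t,x_\nu)\to\int f\,d\lambda-f\Big(\int\zeta\,d\lambda\Big). \tag{5.5}
$$

*Proof.* Normalise $w^\nu(t)=0$, and omit the superscript $\nu$. On $[t-\delta,t]$ we have $|w|_{C^4}\le\varepsilon_\delta$ for all $\nu$, where $\varepsilon_\delta\to0$ as $\delta\to0$.

By (2.3), $\mathcal L\nabla v=O(\varepsilon_\delta)$. Hence, for smooth $g$,

$$
\mathcal L[g(\nabla v)]=O(\varepsilon_\delta)-\nu\sum_iD^2g(\nabla v)[\nabla v_{e_i},\nabla v_{e_i}] . \tag{5.6}
$$

Taking $g(\zeta)=|\zeta|^2$ and using (5.2), we obtain

$$
\mathsf E\int_{t-\delta}^t\nu|D^2v|^2(r,X_r)\,dr\le C . \tag{5.7}
$$

Now consider $H=f(\nabla v)-\nu\Delta v$. In $\mathcal LH$, the quadratic terms of (5.6) and (2.3) cancel up to the difference between $u$ and $\nabla v$ and between their first derivatives. Thus

$$
|\mathcal LH|\le C\varepsilon_\delta\,(1+\nu|D^2v|^2).
$$

By (5.2) and (5.7), for every $r\in[t-\delta,t]$,

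$$
\nabla v(t,x_\nu)=\mathsf E\nabla v(r,X_r)+O(\varepsilon_\delta),\qquad
H(t,x_\nu)=\mathsf EH(r,X_r)+O(\varepsilon_\delta).
$$

Average these identities over $r$. By (5.7), the contribution of $\nu\Delta v(r,X_r)$ is $O(\sqrt{\nu/\delta})$.

By (5.1), (5.4) and Skorokhod's representation, $\nabla v(r,X_r)$ converges in law to $\zeta(r)-\nabla w^0(r,\xi(r))$ for $s<r<t$. Let $\nu\to0$ and then $\delta\to0$. Continuity of $\zeta$ gives

$$
u(t,x_\nu)\to\int\zeta\,d\lambda,\qquad H(t,x_\nu)\to\int f\,d\lambda .
$$

This is (5.5). ∎

The superdifferential of a semiconcave function is the convex hull of the limits of its gradients [CS, Theorem 3.3.6]. By (5.1) and a diagonal argument, each such limit is a limit of $u^\nu(t,x_\nu)$ with $x_\nu\to x$. Therefore

$$
D^+\psi^0(t,x)=\overline{\operatorname{conv}}\,P(t,x). \tag{5.8}
$$

Call $t$ *regular* if the set $\{x:\#P(t,x)\ge3\}$ is $\mathcal H^{d-1}$-null.

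**Lemma 5.3.** *All but countably many times are regular.*

*Proof.* Let $\zeta\in P(t,x)$. Extend the corresponding curve beyond $t$ as a $C^1$ curve, and vary its final time and position in (5.3). The first variation formula shows that

$$
\big(-f(\zeta),\ \zeta-\nabla w^0(t,x)\big)
$$

is a supergradient of $v^0$ in the variables $(t,x)$. By strict convexity, three distinct momenta give three non-collinear supergradients.

We now use the standard covering argument for singular sets; compare [CS, Chapter 4]. For a non-collinear rational triple $\eta_0,\eta_1,\eta_2\in\mathbb R^{d+1}$, let $\pi$ be the orthogonal projection onto the span of $\eta_1-\eta_0$ and $\eta_2-\eta_0$. Let $c_\eta>0$ be the largest constant such that

$$
\max_i|(\eta_i-\eta_0)\cdot z|\ge c_\eta|\pi z|\qquad\text{for all }z .
$$

For rational $r>0$, consider the points $z=(t,x)$ such that

$$
v^0(z')-v^0(z)\le\eta_i\cdot(z'-z)+\frac{c_\eta}8|z'-z|,\qquad|z'-z|\le r,\quad i=0,1,2 .
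$$

These countably many sets cover $\{\#P\ge3\}$. For two points of one set at distance at most $r$, adding the inequalities gives $|\pi(z'-z)|\le|z'-z|/4$. Each set is therefore locally contained in a Lipschitz graph of dimension $d-1$.

Hence $\mathcal H^{d-1}$ is $\sigma$-finite on $\{\#P\ge3\}$. Only countably many of the disjoint time slices can have positive measure. ∎

## 6. Lower estimates for Sobolev norms

We use a force which pushes the backward diffusion into two separated regions. By (5.5), this forces $\nu|\Delta\psi|$ to be of order one.

Write $M_F(x)$ for the set of global minimum points of $F+Q(x-\cdot)$. It is compact and depends upper semicontinuously on $x$ and on scalar multiples of $F$. For $0<\vartheta\le1$ we have the identity

$$
F(z)+\vartheta^{-1}Q\big(y+\vartheta(x-y)-z\big)=F(z)+Q(x-z)+(\vartheta^{-1}-1)Q(z-y)+\text{const}, \tag{6.1}
$$

where the constant does not depend on $z$.

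**Proposition 6.1.** *For each of the following two statements there are $T,k,c,\nu_0>0$, $F\in\mathcal S$ and a continuous $h$ with $h(0)=0$, such that it holds for all solutions whenever $\nu\le\nu_0$ and $\max_{[0,T]}|w-hF|_{C^k}\le c$.*

*(a) $\nu|\Delta\psi(T)|_\infty\ge c$.*

*(b) Under (N), $\nu|\Delta\psi(T)|_2^2\ge c$.*

*Proof.* **Step 1: the force.** Given $F$ and $a\in(0,1]$, put $s=a^{-2}+a^2$ and $T=s+a^{-1}$. Let $h$ vanish on $[0,a^{-2}]$, increase linearly to $a$ on $[a^{-2},s]$, and remain constant afterwards.

Let $\psi^0$ be any limit as in Section 5 with $w^0=hF$. Lemma 4.1 gives $\operatorname{osc}\psi^0(a^{-2})\le Ca^2$. By (4.3),

$$
\psi^0(s)=aF+\text{const}+O(a^2).
$$

On $[s,T]$ there is no force, so calibrated curves are straight lines. If such a curve ends at $x+a^{-1}\nabla f(0)$, its starting point $y=\xi(s)$ minimises a function of the form

$$
F(y)+a^{-2}f^*\big(\nabla f(0)+a(x-y)\big)+O(a).
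$$

The convex functions $a^{-2}f^*(\nabla f(0)+az)$ converge locally uniformly to $Q(z)$ as $a\to0$, and so are uniformly coercive. Hence, if $a\to0$ and $x\to\bar x$, the starting points remain bounded and accumulate only on $M_F(\bar x)$. This holds whichever limits $\psi^0$ are chosen.

**Step 2: the choice of $F$ and $a$.** For (a), multiply a nonzero element of $\mathcal S$ by a large constant. Then no set $M_F(x)$ contains a maximum point of $F$. Fix a maximum point $y^*$. By Step 1 and periodicity, for small $a$ no calibrated curve on $[s,T]$ starts at $y^*$.

For (b), take $F$ and $x$ from (N). Cover $M_F(x)$ by two open sets $O_1,O_2$ with disjoint closures, with points $y_i\in M_F(x)\cap O_i$. Put $x_i=y_i+\vartheta(x-y_i)$ with $\vartheta<1$. By (6.1), $M_{\vartheta F}(x_i)=\{y_i\}$. If $\vartheta$ is close to $1$, then $M_{\vartheta F}(x')\subset O_1\cup O_2$ for all $x'\in[x_1,x_2]$.

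Replace $F$ by $\vartheta F$ and take $a$ small. Step 1 gives a segment $I$ such that all calibrated curves on $[s,T]$ ending in $I$ start in $O_1\cup O_2$, and those ending at the $i$-th endpoint of $I$ start in $O_i$.

**Step 3: contradiction.** Suppose that the relevant statement fails for every $k,c,\nu_0$. We obtain a sequence as in Section 5, with $w^0=hF$, for which the left-hand side tends to zero.

We use the following observation. If $x_\nu$ converges and $\nu\Delta\psi^\nu(T,x_\nu)\to0$, then (5.5) and strict convexity make $\lambda$ a Dirac mass. The curves are straight, so $\xi(s)$ is $\Pi$-almost surely constant.

In case (a), the map $x\mapsto\mathsf EX_s$ is continuous and lies at bounded distance from the identity. By Brouwer's theorem it is onto. Choose $x_\nu$ with $\mathsf EX_s=y^*$; these points are bounded. Along a subsequence the observation gives $\xi(s)=y^*$, which was excluded.

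In case (b), Fubini's theorem gives translates $I_\nu\to I$ with $\nu\int_{I_\nu}|\Delta\psi^\nu(T)|^2\to0$. Lemma 4.2 gives $|\nabla\Delta\psi^\nu(T)|\le C\nu^{-2}$. Therefore

$$
\nu\max_{I_\nu}|\Delta\psi^\nu(T)|\to0 .
$$

Let $\chi:\mathbb R^d\to[0,1]$ be continuous, equal to $0$ on $O_1$ and to $1$ on $O_2$. By Lemma 5.1, $\mathsf E\chi(X_s)$ tends to $0$ at one endpoint of $I_\nu$ and to $1$ at the other. It therefore equals $1/2$ at some $x_\nu\in I_\nu$. For a limit law $\Pi$, the variable $\chi(\xi(s))$ takes values in $\{0,1\}$ and has mean $1/2$. This contradicts the observation. ∎

*Proof of Theorem 3.1(ii).* We apply Proposition 6.1 to the increments of $w$ on $[t-T,t]$, with $k\ge6$. The corresponding event has a positive probability independent of $t$ and $\nu$. On it,

$$
|u|_\infty+|u|_{1,1}+\nu|u|_{1,\infty}\le C
$$

at time $t$. Let $\nu\le\nu_0$. Statement (a) and (2.1) give the result for $p=\infty$ and $m\ge1$.

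Under (N), statement (b) gives $\int|Du|^2\ge c/\nu$. For small $c'$, the set $\{|Du|<c'/\nu\}$ contributes at most half of this lower bound. Its complement therefore has measure at least $c''\nu$. Thus

$$
|u|_{1,r}\ge c\,\nu^{-1+1/r}\qquad\text{for every }r\ge1 .
$$

Inequality (2.1), with $r=mp$, now gives $|u|_{m,p}\ge c\,\nu^{-m+1/p}$ for all $m\ge1$.

It remains to treat $\gamma=0$ and $\nu\ge\nu_0$. By Poincaré's inequality, it suffices to bound $|\psi-\int\psi|_1$ from below.

Take a nonzero $F\in\mathcal S$. Let $h$ vanish on $[0,2-\eta]$ and increase linearly to $A$ at time $2$, where $\eta<1$. On the event $\max_{[0,2]}|w-hF|_{C^5}\le1$, the oscillation of $\psi(2-\eta)$ is bounded independently of $A$. By (4.3),

$$
\psi(2)=AF+\text{const}+O\big(1+C(A)\eta\big).
$$

Choosing first $A$ large and then $\eta$ small gives the required bound. A shift in time completes the proof. ∎

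## 7. Sobolev norms: exact asymptotics

Fix a path $w$ and a regular time $t$, and normalise $w(t)=0$. We omit $t$ from the notation when possible. Constants may now depend on $w$ and $t$. Let $\Lambda$ be a common semiconcavity constant near time $t$, and put

$$
\mu=(2d\Lambda+1)\,dx-\Delta\psi^0 .
$$

By (4.1), every weak limit point of $(1+|Du^\nu|)\,dx$ is at most $\mu$. The same holds after shifts in space and time tending to zero.

### 7.1. Reduction to densities

Let $J=\{x:\#P(t,x)=2\}$. At $x\in J$, write $P=\{u^-,u^+\}$. By (5.8) and semiconcavity,

$$
r^{-1}\big(\psi^0(x+ry)-\psi^0(x)\big)\to\min(u^-\cdot y,\ u^+\cdot y)\qquad\text{as }r\to0 .
$$

Hence $u^0(x+ry)\to u^\pm$ on $\{\pm y\cdot n>0\}$, in $L_{1,\rm loc}$. At points with $\#P=1$, the field $u^0$ is approximately continuous. Thus $J=J_t$ up to an $\mathcal H^{d-1}$-null set.

The derivative of a BV function vanishes on $\mathcal H^{d-1}$-null sets, and its restriction to the jump set is $(u^+-u^-)\otimes n\,\mathcal H^{d-1}$ [AFP, Section 3.7]. Consequently

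$$
\mu\{\#P\ge3\}=0,\qquad\mu|_J=j\,\mathcal H^{d-1}|_J . \tag{7.1}
$$

Fix a smooth, nonnegative, compactly supported function $\phi$, radial and nonincreasing in the radius, with integral one on hyperplanes through the origin. For $x\in J$ and a measure $\beta$, put

$$
\langle\beta\rangle_r=r^{1-d}\int\phi\big((x'-x)/r\big)\,d\beta(x') .
$$

With $u^\pm,j,n$ frozen at $x$, define $\theta^\nu=(u^--u^\nu)\cdot n/j$ for $\nu\ge0$. The blow-up just described gives, as $r\to0$,

$$
\langle\mu\rangle_r\to j,\qquad
\langle\partial_eG(\theta^0)\rangle_r\to(G(1)-G(0))\,e\cdot n,\qquad
\langle\psi^0_{e'e'}\rangle_r\to0, \tag{7.2}
$$

for $G\in C^1(\mathbb R)$, any vector $e$, and $e'\perp n$.

**Lemma 7.1.** *Let $g^\nu\ge0$ be bounded in $L_1$. Suppose that every weak limit point $\beta$ of $g^\nu dx$ satisfies the following conditions:*

*(a) $\beta\le C\mu$;*

*(b) if $\#P(t,x)=1$ and $\varepsilon>0$, then $\beta\le\varepsilon\mu$ near $x$;*

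*(c) if $x\in J$, then $\langle\beta\rangle_r\to c(x)$, where $c(x)$ does not depend on $\beta$.*

*Then $\int g^\nu dx\to\int_Jc\,d\mathcal H^{d-1}$.*

*Proof.* The function $\phi$ is an average of indicators of centred balls. By the Besicovitch differentiation theorem and (7.2), the density $d\beta/d\mu$ equals $c/j$ at $\mu$-almost every point of $J$. It vanishes almost everywhere on $\{\#P=1\}$. Now use (7.1). ∎

### 7.2. The solution at scale $\nu$

**Lemma 7.2.** *Let $x_\nu\to x$ with $\#P(t,x)\le2$, and put*

$$
\tilde u^\nu(s,y)=u^\nu(t+\nu s,x_\nu+\nu y),\qquad s\le0 .
$$

*A subsequence converges locally uniformly, with all $y$-derivatives, to a limit $\tilde u$. Either $\tilde u$ is a constant belonging to $P(t,x)$, or $x\in J$ and $\tilde u(0,y)=U(y\cdot n+z_0)$ for some $z_0$.*

*Proof.* Compactness follows from Lemma 4.2, the equation and the continuity of $w$. The limit solves the unforced equation with viscosity one. By (5.1) and (5.8), it takes values in $\operatorname{conv}P(t,x)$. This settles the case $\#P=1$.

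Otherwise write $\tilde u=u^--j\theta n$, with $0\le\theta\le1$. Since $\tilde u$ is a gradient, $\theta(0,y)$ depends only on $y\cdot n$. Apply Proposition 5.2 to the points $x_\nu+\nu y$. A probability measure on two points is determined by its mean, so

$$
-\operatorname{div}\tilde u=(1-\theta)f(u^-)+\theta f(u^+)-f(\tilde u)\qquad\text{at }s=0 .
$$

This is the differential equation in (3.1). Its solutions with values in $[0,1]$ are the translates of the profile and the constants $0$ and $1$. In the last two cases, the strong maximum principle for

$$
\theta_s+\nabla f(\tilde u)\cdot\nabla\theta=\Delta\theta
$$

shows that $\theta$ is constant for all $s\le0$. ∎

We must also show that the regions where the limit is constant contribute nothing. For $a\in\mathbb R^d$ and $R\ge2$, set

$$
\mathcal C_{a,R}=\{(s,y):-R^2\le s\le0,\ |y-s\nabla f(a)|\le R\},
$$

$$
\rho^\nu_{a,R}(x)=1+\frac1{|\mathcal C_{a,R}|}\int_{\mathcal C_{a,R}}|Du^\nu|(t+\nu s,x+\nu y)\,ds\,dy .
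$$

Every weak limit point of $\rho^\nu_{a,R}\,dx$ is at most $\mu$.

**Lemma 7.3.** *For $m\ge1$ and small $\nu$,*

$$
\max_{|y|\le R/2}\nu^{m-1}|D^mu^\nu(t,x+\nu y)|\le C(m,a,R)\,\rho^\nu_{a,R}(x). \tag{7.3}
$$

*If the limit in Lemma 7.2 is the constant $a$, then*

$$
\limsup\frac{\nu^{m-1}|D^mu^\nu(t,x_\nu)|}{\rho^\nu_{a,R}(x_\nu)}\le C(m,d)\,R^{1-m}. \tag{7.4}
$$

*Proof.* The matrix $Z(s,y)=D^2v^\nu(t+\nu s,x+\nu y)$ solves

$$
Z_s-\Delta Z+D(Z\tilde b)=S,
$$

where $\tilde b$ is $b$ in the rescaled variables. All $y$-derivatives of $\tilde b$ are bounded, by Lemma 4.2. Since $w(t)=0$, the source $S$ and all its $y$-derivatives tend uniformly to zero on $\mathcal C_{a,R}$.

We use the standard interior estimate for a linear system with principal part $\partial_s-\Delta$ and such coefficients. On a smaller cylinder with the same final time, each space derivative of $Z$ is bounded by a constant times the sum of $|Z|_{L_1(\mathcal C_{a,R})}$ and finitely many supremum norms of space derivatives of $S$. (It follows from local energy inequalities, Sobolev embedding and interpolation from $L_2$ to $L_1$.) This proves (7.3).

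For (7.4), take $x=x_\nu$ and divide $Z$ by $\rho^\nu_{a,R}(x_\nu)\ge1$. By the same estimate, a subsequence converges inside the cylinder, up to $s=0$. As $Z$ is a Hessian and $\tilde b\to\nabla f(a)$, the limit solves

$$
Z_s+\nabla f(a)\cdot\nabla Z=\Delta Z .
$$

The mean of its norm over $\mathcal C_{a,R}$ is at most one. After a Galilean change of variables, the interior estimate for the heat equation gives $|D^{m-1}Z(0,0)|\le C(m,d)R^{1-m}$. ∎

### 7.3. Proof of Theorem 3.3

Put

$$
g^\nu=\nu^{mp-1}|D^mu^\nu|^p=(\nu^m|D^mu^\nu|)^{p-1}\,\nu^{m-1}|D^mu^\nu| .
$$

Lemma 4.2 and (7.3) give condition (a) of Lemma 7.1.

Suppose that the limit in Lemma 7.2 is the constant $a$. Then

$$
\limsup\, g^\nu(x_\nu)/\rho^\nu_{a,R}(x_\nu)\le C/R, \tag{7.5}
$$

with $C$ independent of $R$. For $p>1$ this follows from (7.3), because the first factor of $g^\nu$ tends to zero. For $p=1$ we have $m\ge2$, and it follows from (7.4). In particular, condition (b) holds.

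Now let $x\in J$ and $\varepsilon>0$. Choose $R$ with $C/R<\varepsilon$. By Lemma 7.2 and (7.5), for all sufficiently small $\eta>0$,

$$
g^\nu\le\varepsilon\,(\rho^\nu_{u^-,R}+\rho^\nu_{u^+,R})\qquad\text{where }\theta^\nu\notin[\eta,1-\eta], \tag{7.6}
$$

for small $\nu$ and in a small neighbourhood of $x$. Indeed, otherwise a sequence of counterexamples with $\eta\to0$ would have a constant limit and would contradict (7.5).

Define a continuous function $\Gamma$ on $(0,1)$ by

$$
\Gamma(\theta(z))=|U^{(m)}(z)|^p/\theta'(z),\qquad\text{so that}\qquad\int_0^1\Gamma=\int_{\mathbb R}|U^{(m)}|^p\,dz .
$$

Let $0\le\chi\le1$ be continuous, compactly supported in $(0,1)$, and equal to one on $[\eta,1-\eta]$. Along any sequence $x_\nu\to x$ with $\theta^\nu(x_\nu)\in\operatorname{supp}\chi$, Lemma 7.2 gives a translate of the profile. Hence, at these points,

$$
g^\nu=\big(\Gamma(\theta^\nu)+o(1)\big)\,\partial_n\theta^\nu .
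$$

Let $G'=\chi\Gamma$. Split $g^\nu$ using $\chi(\theta^\nu)$ and $1-\chi(\theta^\nu)$, and use (7.6) for the second part. Near $x$ and for small $\nu$, we get

$$
|g^\nu-\partial_nG(\theta^\nu)|\le\varepsilon\,\big(\rho^\nu_{u^-,R}+\rho^\nu_{u^+,R}+|Du^\nu|\big).
$$

By (5.1), $\theta^\nu\to\theta^0$ boundedly and almost everywhere. Therefore every limit point $\beta$ satisfies $|\beta-\partial_nG(\theta^0)|\le3\varepsilon\mu$ near $x$. By (7.2),

$$
\limsup_{r\to0}\Big|\langle\beta\rangle_r-\int_0^1\chi\Gamma\Big|\le3\varepsilon j .
$$

Letting $\eta\to0$ and $\varepsilon\to0$ gives condition (c), with $c(x)=\int|U^{(m)}|^p$. Lemmas 7.1 and 5.3 complete the proof. ∎

## 8. Asymptotics for small-scale quantities

We keep the notation of Section 7 and prove Theorem 3.4.

### 8.1. Results in physical space

*Proof of (i).* Put $g^\nu(x)=\nu^{-1}|u^\nu(x+\nu y)-u^\nu(x)|^p$. For $R\ge2+2|y|$, inequality (7.3) gives

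$$
g^\nu(x)\le C\,|u^\nu(x+\nu y)-u^\nu(x)|^{p-1}\rho^\nu_{a,R}(x).
$$

Thus condition (a) of Lemma 7.1 and (7.5) hold. The proof in Section 7.3 applies with

$$
\Gamma(\theta(z))=|U(z+y\cdot n)-U(z)|^p/\theta'(z).\qquad\blacksquare
$$

*Proof of (ii).* Write $\delta g(x)=g(x+\ell e)-g(x)$, and put

$$
g^\nu=\ell^{-1}|\delta u^\nu|^p,\qquad h^\nu(x)=\int_0^1|Du^\nu|(x+\tau\ell e)\,d\tau .
$$

Then $g^\nu\le|\delta u^\nu|^{p-1}h^\nu$, and the weak limit points of $h^\nu dx$ are at most $\mu$. With (5.1), this gives conditions (a) and (b) of Lemma 7.1.

Let $x\in J$, and order the traces so that $e\cdot n\ge0$. Fix a smooth nondecreasing $G$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

For small $\varepsilon>0$, consider the points in a small neighbourhood of $x$ where $u^\nu$ is at distance at least $\varepsilon$ from both $u^-$ and $u^+$. By Lemma 7.2, $|Du^\nu|\ge c_\varepsilon/\nu$ there. By (4.1), this set has measure $O(\nu)=o(\ell)$. It and its translate by $-\ell e$ contribute $o(1)$ to the integrals of $g^\nu$ and $\ell^{-1}|\delta G(\theta^\nu)|$.

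At the remaining points near $x$, each of the two values in the increment is within $\varepsilon$ of a trace. Hence

$$
\big|\,g^\nu-j^p\ell^{-1}|\delta G(\theta^\nu)|\,\big|\le C\varepsilon^{\min(1,p-1)}h^\nu . \tag{8.1}
$$

The signed quantity $\ell^{-1}\delta G(\theta^\nu)$ converges in distributions to $\partial_eG(\theta^0)$. By (7.2), the averages $\langle\cdot\rangle_r$ of this limit tend to $e\cdot n$.

It remains to control the negative part. Put $M=\Lambda I-D^2\psi^\nu\ge0$ and $e'=e-(e\cdot n)n$. Then

$$
j\,\partial_e\theta^\nu=e\cdot Mn-\Lambda\,e\cdot n\ge-\varepsilon\,n\cdot Mn-\varepsilon^{-1}e'\cdot Me'-\Lambda .
$$

The negative part of $\ell^{-1}\delta G(\theta^\nu)$ is at most $|G'|_\infty$ times the average of $(\partial_e\theta^\nu)^-$ over the corresponding segment. By (7.2), every weak limit point $\beta^-$ of this negative part satisfies $\limsup_{r\to0}\langle\beta^-\rangle_r\le C\varepsilon$.

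Letting $\varepsilon\to0$ in this estimate and in (8.1) gives condition (c), with $c(x)=j^p|e\cdot n|$. ∎

For $d=1$, positive increments are at most $\Lambda\ell$. Hence, for every integer $p\ge2$,

$$
\ell^{-1}\int(\delta u^\nu)^p\,dx\to(-1)^p\sum_{J_t}j^p .
$$

With Theorem 3.5, this gives the asymptotics of the signed moments mentioned in Section 1.2.

### 8.2. Results in Fourier space

*Proof of (iii).* Put $I=\int_{J_t}j^2\,d\mathcal H^{d-1}$, and define measures on $(0,\infty)$ by

$$
m_k=k\sum_{l\ne0}|\hat u^\nu(l)|^2\,\delta_{|l|/k} .
$$

By Parseval's identity and (ii), for each $y\in\mathbb R^d$,

$$
2k\sum_l\big(1-\cos(2\pi l\cdot y/k)\big)|\hat u^\nu(l)|^2\to\int_{J_t}j^2|y\cdot n|\,d\mathcal H^{d-1}.
$$

The left-hand side is at most $2|y|\,|u^\nu|_\infty|u^\nu|_{1,1}$. We may therefore average over a centred Gaussian $y$ with covariance $\tau/(2\pi^2)$ times the identity. For every $\tau>0$ this gives

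$$
\int(1-e^{-\tau r^2})\,dm_k(r)\to\frac I{2\pi^2}\sqrt{\pi\tau}=\frac I{2\pi^2}\int_0^\infty(1-e^{-\tau r^2})\frac{dr}{r^2}.
$$

Subtract the relations for $\tau+1$ and $\tau$. The Laplace transforms, in the variable $r^2$, of the finite measures $(1-e^{-r^2})m_k$ converge, and so do their total masses. These measures therefore converge weakly to $(1-e^{-r^2})I\,dr/(2\pi^2r^2)$. In particular, $m_k((1,\infty))\to I/(2\pi^2)$. ∎

## 9. Stationary measure

*Proof of Theorem 3.5.* Extend $w$ to all real times. Almost surely, for all $L,\varepsilon>0$, there are intervals of length $L$ arbitrarily far in the past on which the increments of $w$ have $C^4$ norm at most $\varepsilon$.

At the end of such an interval, Lemma 4.1 makes the oscillation of every solution as small as we wish, uniformly in $\nu$. The oscillation of the difference of two solutions cannot increase afterwards. Hence solutions started at time $s\to-\infty$ converge uniformly, modulo constants. The convergence is uniform in their initial data and in $\nu\in(0,1]$.

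By Lemma 4.2, the limit $\bar\psi^\nu$ is a smooth solution. Its gradient is stationary. Since the limit does not depend on the initial data, its law is the unique stationary measure.

For each fixed starting time, the solution with zero initial data has a limit as $\nu\to0$. Uniformity in $\nu$ shows that $\bar\psi^\nu(0)$, normalised to have zero mean, also converges uniformly. Theorems 3.3 and 3.4 therefore apply to $\bar\psi^\nu$. By Lemma 5.3 and Fubini's theorem, some deterministic time is almost surely regular. By stationarity, every fixed time is.

The normalised quantities in these theorems are bounded by $CK^N$, with $K$ as in Lemma 4.2. This follows from (4.2) and from

$$
\int|u(x+y)-u(x)|^p\,dx\le|y|\,(2|u|_\infty)^{p-1}|u|_{1,1}.
$$

For the spectrum, use also the Gaussian average in Section 8.2. Dominated convergence gives convergence in every $L_\alpha(\Omega)$.

Finally, assume (N). Theorem 3.1(ii), with $m=1$ and $p=2$, shows that the corresponding limit in (3.2) has positive expectation. Thus $\mathcal H^{d-1}(J_t)>0$ with positive probability. The integrands in all the limits are positive, after averaging over directions where necessary. ∎

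## Appendix: proof of Proposition 3.2

The arguments for (b) and (d) adapt two ideas from the theory of tight and taut submanifolds: Kuiper's codimension bound and the Dupin property; see [CR].

Suppose that (N) fails. We first show that, for all $F\in\mathcal S$ and all $x$,

$$
\text{every local minimum of }g=F+Q(x-\cdot)\text{ is global}. \tag{A.1}
$$

Otherwise, let $y$ be a local minimum which is not global. The supremum

$$
c=\sup_{z\ne y}\frac{g(y)-g(z)}{Q(z-y)}
$$

is positive and is attained away from $y$. The function $g+cQ(\cdot-y)$ then has at least two global minimum points, and $y$ is isolated among them. By (6.1), with $\vartheta^{-1}=1+c$, this gives (N), a contradiction.

**(a)** Take a large multiple $F$ of a nonzero element of $\mathcal S$. Then $M_F(x)\subset\{F<0\}$ for all $x$. These sets are connected and depend upper semicontinuously on $x$. They therefore all lie in one component of $\{F<0\}\subset\mathbb R^d$. This component is $\mathbb Z^d$-invariant, since $M_F(x+l)=M_F(x)+l$.

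In the same way, $\{F>0\}$ has an invariant component. This is impossible for $d=1$. For $d=2$ it gives disjoint loops on $\mathbb T^2$ in the classes $(1,0)$ and $(0,1)$, which is also impossible.

**(b)** By counting dimensions, some nonzero $F\in\mathcal S$ has $D^2F(0)=0$. For each $a\in\mathbb R$, the origin is a local minimum of $aF+Q(x_a-\cdot)$ for a suitable $x_a$. By (A.1),

$$
a\big(F(z)-F(0)-\nabla F(0)\cdot z\big)+Q(z)\ge0\qquad\text{for all }a,z .
$$

Thus $F$ is affine. Being periodic with zero mean, it vanishes, a contradiction.

**(c)** Changing the sign of $F$ if necessary, let $y$ be a strict local minimum. Fix $l\in\mathbb Z^d\setminus\{0\}$. For large $a$, the function $aF+Q(y+l-\cdot)$ has a local minimum close to $y$. Translating this point by $l$ lowers the value, contrary to (A.1).

**(d)** After a linear change of variables, $Q(z)=|z|^2/2$, and $F$ is a nonconstant finite sum of exponentials with real frequencies. Let $-\kappa(y)$ be the smallest eigenvalue of $D^2F(y)$, and let $E_y$ be its eigenspace. Since $F$ is not convex, there is an open set $O$ on which $\kappa>0$ and $\dim E_y$ is constant. On $O$ both $\kappa$ and $E_y$ are smooth.

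Apply (A.1) to $F/\kappa'$ with $\kappa'>\kappa(y)$, and let $\kappa'\downarrow\kappa(y)$. We obtain, for all $z$,

$$
F(z)\ge q_y(z):=F(y)+\nabla F(y)\cdot(z-y)-\tfrac12\kappa(y)|z-y|^2 .
$$

For a unit vector $e\in E_y$, the nonnegative function $F-q_y$ vanishes to second order at $y$ in the direction $e$. Its third derivative in that direction must therefore vanish. Hence $\partial_e\kappa(y)=-D^3F(y)[e,e,e]=0$.

The derivative of $q_y$ with respect to $y$ in a direction $h$ is

$$
\partial_hq_y(z)=(D^2F(y)+\kappa I)h\cdot(z-y)-\tfrac12\partial_h\kappa\,|z-y|^2 . \tag{A.2}
$$

It vanishes identically in $z$ exactly when $h\in E_y$. Thus the map $y\mapsto q_y$ has constant rank. Its fibre $L$ through $y$ is a manifold of dimension $\dim E_y\ge1$.

For $z\in L$ we have $q_y(z)=F(z)\ge q_{y'}(z)$ for all $y'\in O$. So (A.2) vanishes at $z$ for every $h$. Write $\nabla\kappa(y)=(D^2F(y)+\kappa I)\omega$ with $\omega\perp E_y$. Then the projection of $z-y$ onto $E_y^\perp$ equals $\frac12|z-y|^2\omega$. This equation defines a sphere or a plane of dimension $\dim E_y$.

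Consequently $L$ contains an arc of a line or of a circle, and on it $F=q_y$ and $\nabla F=\nabla q_y$. A line is impossible, because $F$ is analytic and bounded, whereas $q_y$ is unbounded on lines.

For a circle $z(\varphi)=z_0+r(e_1\cos\varphi+e_2\sin\varphi)$, with $e_1,e_2$ orthonormal, we get

$$
\partial_{e_1}F(z(\varphi))=\text{const}-\kappa r\cos\varphi .
$$

Put $Z=e^{i\varphi}$. The left-hand side has the form $\sum_ic_i\exp(\alpha_iZ-\bar\alpha_i/Z)$, with distinct $\alpha_i$ and nonzero $c_i$. The identity extends analytically to all $Z\ne0$.

If some $\alpha_i$ is nonzero, choose one of largest modulus and let $Z\to\infty$ along the ray through $\bar\alpha_i$. The left-hand side grows exponentially, while the right-hand side grows linearly. Hence the left-hand side is constant. This contradicts $\kappa r>0$. ∎
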